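\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Direct Proof that Tensor Nuclear Norm is NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Friedland and Lim that tensor nuclear norm is NP-hard. From a graph and an integer $k$ we write down one $3$-tensor with entries $0$ and $1$. Its nuclear norm has an explicit value if the graph has no $(k+1)$-clique, and is smaller by at least $1/(16k^2)$ otherwise. The proof uses the Cauchy--Schwarz inequality and an average over signs, and needs no oracle algorithm for convex optimization. It covers approximation and weak membership, real and complex tensors of every order $d\ge3$, and $4$-tensors that are at once bisymmetric, bi-Hermitian, positive semidefinite, and nonnegative. As an aside, we show that the nuclear and symmetric nuclear norms of a symmetric tensor agree, without using Banach's theorem.
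\end{abstract}
\maketitle

\section{Introduction}

The nuclear norm of a matrix is the least total cost of writing it as a sum of rank-one matrices, and can be read off from its singular values. The same definition applies to a $d$-tensor $A\in\F^{n_1\times\dots\times n_d}$, where $\F=\R$ or $\C$:
\begin{equation}\label{eq:nuc}
\|A\|_{*,\F}=\inf\Bigl\{\sum_{i=1}^r\|x_{1,i}\|\cdots\|x_{d,i}\| : A=\sum_{i=1}^r x_{1,i}\otimes\dots\otimes x_{d,i},\ x_{j,i}\in\F^{n_j},\ r\in\mathbb{N}\Bigr\},
\end{equation}
with Euclidean norms on the factors. Friedland and Lim \cite[Section~8]{FL18} proved that this norm and its dual, the spectral norm, are NP-hard for
\begin{enumerate}[\upshape (i)]
\item real $d$-tensors with $d\ge3$ and complex $d$-tensors with $d\ge4$;
\item real or complex $4$-tensors that are bisymmetric, bi-Hermitian, bi-positive semidefinite, and nonnegative.
\end{enumerate}
Their theorem includes approximation of the norm and weak membership in its unit ball. We will reprove all of this (Theorem~\ref{thm:main}), assuming only that the clique problem is NP-hard \cite{Karp}.

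\subsection{Hardness by duality}

The proofs known to us have two stages. The first expresses the clique number of a graph as a spectral norm, by way of the Motzkin--Straus theorem \cite{MS,Nes,HL}. The second converts an oracle for a norm into an algorithm for its dual \cite{FL16}, following the approach of Gurvits to quantum separability \cite{Gur}. The first stage is elementary. The second passes from approximation to weak membership, from there to weak validity, and then to the dual ball, and rests on the Yudin--Nemirovski theorem \cite[Theorem~4.3.2]{GLS}, which is proved by the shallow-cut ellipsoid method.

The recent account \cite{Fri} also argues by duality. With the oracle reduction of Liu \cite{Liu}, the same route gives hardness at inverse-polynomial accuracy for $d=3$ over both fields, as Bernasconi and Malavolta point out \cite{BM}. They also show that weak membership in the real nuclear norm ball is decidable in polynomial time when the accuracy is a constant. For correlation polytopes, a polyhedral relative of this ball, Pitowsky \cite{Pit} gave a reduction that makes a single query. We know of no earlier such reduction for \eqref{eq:nuc}.

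\subsection{Hardness by an explicit decomposition}

We dispense with the second stage altogether. In Section~\ref{sec:graph} we consider the usual $3$-tensor of a graph, which has one slice for each edge. An average over signs decomposes the slices belonging to a $k$-clique at a price of
\begin{equation}\label{eq:ck}
c_k\coloneqq k\binom{k}{2}^{-1/2}=\sqrt{\frac{2k}{k-1}}
\end{equation}
per edge, and this price falls as $k$ grows. So we extend each edge of the given graph to a $k$-clique of its own. If there is no larger clique, the resulting decomposition is optimal. If there is one, then moving a little weight onto it lowers the cost. That is the whole reduction.

In Section~\ref{sec:psd} we place this $3$-tensor inside a diagonally dominant $4$-tensor, which changes the nuclear norm in a known way. This yields (ii) directly, whereas duality by itself gives no control over the positivity of the tensors queried. Section~\ref{sec:np} draws the conclusions about complexity. Section~\ref{sec:banach} is independent of the others and gives a short proof of the other principal result of \cite{FL18}, the analogue of Banach's theorem. We do not discuss the matrix $(p,q)$-norms also treated there.

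\section{Spectral and nuclear norms}\label{sec:norms}

We write $\langle\cdot,\cdot\rangle$ for the entrywise Hermitian inner product and $\|\cdot\|$ for the associated norm. The \emph{spectral norm} is
\[
\|A\|_{\sigma,\F}=\max\bigl\{|\langle A,u_1\otimes\dots\otimes u_d\rangle| : u_j\in\F^{n_j},\ \|u_j\|=1\bigr\}.
\]
A statement without the subscript $\F$ is asserted for both fields. Pairing $A$ with a decomposition of itself gives
\begin{equation}\label{eq:pair}
\|A\|^2\le\|A\|_\sigma\|A\|_*.
\end{equation}
If $A$ has $D$ entries, then expanding it in the standard basis gives
\begin{equation}\label{eq:crude}
\|A\|_\sigma\le\|A\|\le\|A\|_*\le D\|A\|.
\end{equation}
Neither the spectral nor the nuclear norm changes if we permute the factors, pad $A$ with zero slices, or replace $A$ by $A\otimes u$ for a unit vector $u$. For the last two operations, note that deleting coordinates or contracting against $u$ takes a rank-one term to a rank-one term of no greater norm.

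A $4$-tensor $A=(a_{ijkl})\in\F^{n\times n\times n\times n}$ may be read as a matrix $M(A)$ with rows $(i,j)$ and columns $(k,l)$. As in \cite{FL18}, $A$ is \emph{bisymmetric}, \emph{bi-Hermitian}, or \emph{bi-positive semidefinite} when $M(A)$ is symmetric, Hermitian, or positive semidefinite. We call $A$ \emph{doubly nonnegative} if $M(A)$ is real, symmetric, positive semidefinite, and entrywise nonnegative. This amounts to having all four properties in (ii).

\section{Nuclear norm detects cliques}\label{sec:graph}

Let $H=(V,E)$ be a simple graph with at least one edge, and let $\kappa(H)$ be its clique number. Denote the standard bases of $\F^V$ and $\F^E$ by $(e_i)$ and $(f_\alpha)$. For an edge $\alpha=\{i,j\}$ put $S_\alpha=e_i\otimes e_j+e_j\otimes e_i$, and for $w\in\R^E$ put
\[
T(w)\coloneqq\sum_{\alpha\in E}w_\alpha\,S_\alpha\otimes f_\alpha .
\]
For $C\subseteq V$, let $\one_C\in\R^E$ be the indicator vector of the edges with both ends in $C$. We define
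\[
T_H\coloneqq T(\one_V),\qquad B_H\coloneqq\sum_{\alpha\in E}S_\alpha\otimes S_\alpha .
\]
Both have entries $0$ and $1$. The tensor $B_H$ is doubly nonnegative, since $M(B_H)$ is a sum of matrices $vv^{\mathsf T}$ with $v\ge0$.

The first lemma is known. Up to scaling, $T_H$ is the tensor used in \cite{Nes,HL} and $B_H$ is the one used in \cite{FL18}. We include the proof, together with the argument of Motzkin and Straus \cite{MS} on which it depends.

\begin{lemma}\label{lem:spec}
$\|T_H\|_\sigma^2=\|B_H\|_\sigma=2\bigl(1-1/\kappa(H)\bigr)$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(H)$. Among the probability vectors $p$ on $V$ that maximize $g(p)=2\sum_{\{i,j\}\in E}p_ip_j$, choose one of smallest support. If two vertices $i,j$ of the support were nonadjacent, then $g$ would be affine along $e_i-e_j$, and we could move all the weight of one to the other without decreasing $g$. So the support is a clique, and $\max g=1-\sum_ip_i^2\le1-1/\kappa$.

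For unit vectors $x,y\in\F^V$, the numbers $p_i=(|x_i|^2+|y_i|^2)/2$ form a probability vector. By Cauchy--Schwarz,
\[
q(x,y)\coloneqq\sum_{\{i,j\}\in E}|x_iy_j+y_ix_j|^2\le4\sum_{\{i,j\}\in E}p_ip_j\le2(1-1/\kappa).
\]
Maximizing over the third factor shows that $\|T_H\|_\sigma^2=\max q$, and Cauchy--Schwarz gives $\|B_H\|_\sigma\le\max q$. Finally, if $x$ equals $\kappa^{-1/2}$ on a largest clique and $0$ elsewhere, then $\langle B_H,x^{\otimes4}\rangle=q(x,x)=\binom{\kappa}{2}(2/\kappa)^2=2(1-1/\kappa)$.
\end{proof}

Upper bounds on the nuclear norm will come from averaging over signs. This is the device behind Glynn's formula for the permanent \cite{Gly}, which Derksen \cite{Der} used to find the nuclear norm of the permanent tensor.

\begin{lemma}\label{lem:signs}
If $w\in\R^E$ is supported on edges with both ends in $C\subseteq V$, then $\|T(w)\|_*\le|C|\,\|w\|$.
\end{lemma}

\begin{proof}
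For $s\in\{-1,1\}^C$ let
\[
x_s=\sum_{i\in C}s_ie_i,\qquad z_s=\sum_{\alpha=\{i,j\}\in E,\ \alpha\subseteq C}s_is_jw_\alpha f_\alpha .
\]
When $i\ne j$, the average of $s_as_bs_is_j$ over $s$ is $1$ if $\{a,b\}=\{i,j\}$ and $0$ otherwise. Hence $T(w)$ is the average of the real tensors $x_s\otimes x_s\otimes z_s$, and $\|x_s\|^2\|z_s\|=|C|\,\|w\|$ for every $s$.
\end{proof}

Now let $G$ be a graph with at least one edge and let $k\ge2$. For each edge $\alpha$ of $G$, add $k-2$ new vertices and join them to each other and to both ends of $\alpha$, forming a $k$-clique $C_\alpha$. Call the resulting graph $G_k$. Each of its edges lies in exactly one $C_\alpha$. A clique that contains a new vertex is contained in the corresponding $C_\alpha$, so
\begin{equation}\label{eq:kappa}
\kappa(G_k)=\max\{k,\kappa(G)\}.
\end{equation}

\begin{theorem}\label{thm:gap}
Let $H=G_k$ have $m$ edges, and let $c_k$ be as in \eqref{eq:ck}.
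\begin{enumerate}[\upshape (a)]
\item If $\kappa(G)\le k$, then $\|T_H\|_*=c_km$.
\item If $\kappa(G)>k$, then $\|T_H\|_*\le c_km-1/(16k^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N=\binom k2$, so that $k\sqrt N=c_kN$ and $G$ has $m/N$ edges.

(a) Applying Lemma~\ref{lem:signs} to each term of $\one_V=\sum_{\alpha\in E(G)}\one_{C_\alpha}$ gives $\|T_H\|_*\le c_km$. By \eqref{eq:pair}, \eqref{eq:kappa}, and Lemma~\ref{lem:spec},
\[
\|T_H\|_*\ge\frac{\|T_H\|^2}{\|T_H\|_\sigma}=\frac{2m}{\sqrt{2(1-1/k)}}=c_km .
\]

(b) Let $Q$ be a $(k+1)$-clique of $G$, with $L=\binom{k+1}{2}$ edges, and let $\varepsilon=1/(2k^2)$. We move weight $\varepsilon$ from each of these edges to $Q$:
\[
\one_V=\varepsilon\one_Q+\sum_{\alpha\in E(G),\ \alpha\subseteq Q}(\one_{C_\alpha}-\varepsilon f_\alpha)+\sum_{\alpha\in E(G),\ \alpha\not\subseteq Q}\one_{C_\alpha}.
\]
Apply Lemma~\ref{lem:signs} to each term again. The first costs at most $(k+1)\varepsilon\sqrt L=\varepsilon c_{k+1}L$, and each term of the last sum at most $c_kN$. Since $\sqrt{N-t}\le\sqrt N-t/(2\sqrt N)$, each of the $L$ terms of the middle sum costs at most
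\[
k\sqrt{N-2\varepsilon+\varepsilon^2}\le c_kN-c_k(\varepsilon-\varepsilon^2/2).
\]
By \eqref{eq:ck}, $c_{k+1}=c_k\sqrt{1-1/k^2}\le c_k(1-\varepsilon)$. Adding up,
\[
\|T_H\|_*\le c_km-c_kL(\varepsilon-\varepsilon^2/2)+c_kL(\varepsilon-\varepsilon^2)=c_km-c_kL\varepsilon^2/2 .
\]
As $c_k\ge1$ and $L\ge k^2/2$, the saving is at least $1/(16k^2)$.
\end{proof}

\section{Doubly nonnegative $4$-tensors}\label{sec:psd}

Let $H=(V,E)$ have $n$ vertices and $m\ge1$ edges, and fix an edge $\beta$. We now work in $\F^V\oplus\F^E$ and write $e_\alpha=f_\alpha$ for $\alpha\in E$. For $W\in\{V,E\}$ let $I_W=\sum_{a,b\in W}e_a\otimes e_b\otimes e_a\otimes e_b$, and define
\begin{equation}\label{eq:A}
A_H\coloneqq2I_V+2I_E+\sum_{\alpha\in E}S_\alpha\otimes f_\alpha\otimes f_\beta+\sum_{\alpha\in E}f_\alpha\otimes f_\beta\otimes S_\alpha .
\end{equation}
The placement of the slices $S_\alpha$ in off-diagonal blocks is borrowed from Gurvits \cite{Gur}. The additivity over blocks proved next is of the same kind as the results in \cite{KLW,GJL}.

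\begin{lemma}\label{lem:psd}
The tensor $A_H$ is doubly nonnegative, and $\|A_H\|_*=2n^2+2m^2+2\|T_H\|_*$.
\end{lemma}

\begin{proof}
The matrix $M(A_H)$ is symmetric and nonnegative. Each nonzero row has $2$ on the diagonal and at most two other nonzero entries, each equal to $1$. So it is diagonally dominant, and hence positive semidefinite.

For $W,Z\in\{V,E\}$ let $A^{WZ}$ be the block of $A_H$ in $\F^W\otimes\F^W\otimes\F^Z\otimes\F^Z$. These are the four terms of \eqref{eq:A}. Write $x^W$ for the projection of a vector $x$ onto $\F^W$. Any decomposition of $A_H$ into terms $x\otimes y\otimes u\otimes v$ projects to a decomposition of each block, and by Cauchy--Schwarz the four projections of a term have total cost
\[
\Bigl(\sum_W\|x^W\|\|y^W\|\Bigr)\Bigl(\sum_Z\|u^Z\|\|v^Z\|\Bigr)\le\|x\|\|y\|\|u\|\|v\| .
\]
Thus $\sum_{W,Z}\|A^{WZ}\|_*\le\|A_H\|_*$, and the triangle inequality makes this an equality.

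The blocks $A^{VE}$ and $A^{EV}$ are $T_H\otimes f_\beta$ up to the order of the factors, so each has nuclear norm $\|T_H\|_*$. The definition of $I_W$ gives $\|I_W\|_*\le|W|^2$. Since $M(I_W)$ is an orthogonal projection, $\|I_W\|_\sigma\le1$, and \eqref{eq:pair} gives $\|I_W\|_*\ge|W|^2$.
\end{proof}

\section{Both norms are NP-hard}\label{sec:np}

Let $\nu$ be a norm with unit ball $K$. In each of the following problems the input is a rational tensor $A$ and a rational $\delta>0$. The \emph{approximation problem} asks for a rational $\omega$ with $|\omega-\nu(A)|<\delta$. The \emph{weak membership problem} \cite{GLS} asks for a true assertion from among these two: the closed Euclidean ball of radius $\delta$ about $A$ meets $K$; this ball is not contained in $K$. Exact evaluation and exact membership are at least as hard.

\begin{theorem}\label{thm:main}
Let $\F=\R$ or $\C$, and let $\nu$ be the nuclear or the spectral norm over $\F$. The approximation and weak membership problems for $\nu$ are NP-hard on each of the following classes:
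\begin{enumerate}[\upshape (i)]
\item nonnegative $d$-tensors, for any fixed $d\ge3$;
\item $4$-tensors that are bisymmetric, bi-Hermitian, bi-positive semidefinite, and nonnegative.
\end{enumerate}
The reduction makes a single query, in which $1/\delta$ is polynomially bounded in the dimensions.
\end{theorem}

\begin{proof}
Given a graph $G$ with at least one edge and an integer $2\le k<|V(G)|$, it is NP-hard to decide whether $\kappa(G)>k$ \cite{Karp}. Let $H=G_k$ have $n$ vertices and $m$ edges, put $\gamma=1/(16k^2)$, and choose a tensor $X$ and a number $\theta$ from the table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{norm and class}&X&\theta&\nu(X)\ge\theta\text{ when}\\ \hline
\text{nuclear, (i)}&T_H&c_km&\kappa(G)\le k\\
\text{nuclear, (ii)}&A_H&2n^2+2m^2+2c_km&\kappa(G)\le k\\
\text{spectral, (i)}&T_G&\sqrt{2k/(k+1)}&\kappa(G)>k\\
\text{spectral, (ii)}&B_G&2k/(k+1)&\kappa(G)>k
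\end{array}
\]
For $d>3$ in (i), tensor $X$ with $d-3$ standard basis vectors. In each row, $\nu(X)\le\theta-\gamma$ when the condition in the last column fails. For the nuclear norm, both bounds follow from Theorem~\ref{thm:gap} and Lemma~\ref{lem:psd}. For the spectral norm they follow from Lemma~\ref{lem:spec}, because $2k/(k+1)$ and $2(k-1)/k$ differ by at least $1/k^2$, and their square roots by at least $1/(3k^2)$.

Put $\eta=\gamma/4$. In polynomial time we can write down $X$ and a rational $\tau>0$ within $\eta$ of $\theta-\gamma/2$. Then $\nu(X)\ge\tau+\eta$ or $\nu(X)\le\tau-\eta$, and knowing which decides whether $\kappa(G)>k$. An approximation with $\delta=\eta$ tells us which.

For weak membership, query $X/\tau$ with $\delta=\eta/(2\tau D)$, where $D$ is the number of entries of $X$. By \eqref{eq:crude}, $\nu$ differs from $\nu(X)/\tau$ by at most $\eta/(2\tau)$ on the ball of radius $\delta$ about $X/\tau$. This ball is therefore disjoint from $K$ in the first case and contained in $K$ in the second. Only one assertion is true in each case, and it identifies the case.
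\end{proof}

\section{Analogue of Banach's theorem}\label{sec:banach}

Banach's theorem \cite{Ban} says that a symmetric tensor attains its spectral norm at a symmetric rank-one tensor. The next result is deduced from it by duality in \cite[Section~5]{FL18}. Identity \eqref{eq:polar} below is the customary step in arguments of this type; see for instance \cite{CR}. We only observe that applying it to extreme points gives the result at once, an observation that may well be folklore.

\begin{theorem}
If $A\in(\F^n)^{\otimes d}$ is symmetric, then
\[
\|A\|_{*,\F}=\min\Bigl\{\sum_{i=1}^r\|x_i\|^d : A=\sum_{i=1}^r\varepsilon_ix_i^{\otimes d},\ x_i\in\F^n,\ \varepsilon_i=\pm1\Bigr\}.
\]
Over $\C$ the signs may be omitted.
\end{theorem}

\begin{proof}
Every such decomposition costs at least $\|A\|_*$. It suffices to find one of cost $1$ when $\|A\|_*=1$. For $u\in\F^n$ let $\ell_u=u_1t_1+\dots+u_nt_n\in\F[t_1,\dots,t_n]$. The linear map $\pi$ that sends $u\otimes\dots\otimes v$ to $\ell_u\cdots\ell_v$ is injective on symmetric tensors. Let $\mathcal P$ be the compact set of products of $d$ forms $\ell_u$ with $\|u\|=1$, and let $\mathcal K$ be its convex hull. Then $\mathcal K=-\mathcal K$ is compact, and its extreme points lie in $\mathcal P$. By \eqref{eq:nuc}, $\lambda\pi(A)\in\mathcal K$ for all $0<\lambda<1$, so $\pi(A)\in\mathcal K$.

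Suppose that an element $\ell_u\ell_vR$ of $\mathcal P$ has two linearly independent unit factors $u,v$. Let $a=(u+v)/2$ and $b=(u-v)/2$, with normalizations $\hat a$ and $\hat b$. Then
\begin{equation}\label{eq:polar}
\ell_u\ell_vR=\|a\|^2\,(\ell_{\hat a}^2R)+\|b\|^2\,(-\ell_{\hat b}^2R),\qquad\|a\|^2+\|b\|^2=1 .
\end{equation}
The two polynomials in parentheses lie in $\mathcal P$. They are distinct, since $a,b$ are linearly independent and $R\ne0$. So $\ell_u\ell_vR$ is not extreme.

Every extreme point therefore has the form $c\,\ell_u^d$ with $|c|=\|u\|=1$. By Minkowski's theorem, $\pi(A)$ is a finite convex combination of extreme points, whence $A=\sum_i\lambda_ic_iu_i^{\otimes d}$ with $\lambda_i\ge0$ and $\sum_i\lambda_i=1$. Take $x_i=\lambda_i^{1/d}u_i$ and $\varepsilon_i=c_i$ over $\R$, and $x_i=(\lambda_ic_i)^{1/d}u_i$ over $\C$.
\end{proof}

The same proof applies to partially symmetric tensors: use a separate set of variables for each group of factors, and apply \eqref{eq:polar} within a group.

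\end{document}
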